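\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}
\title{Entropy emission, specific heat, and central charge
in wavelet analysis of the two-dimensional Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the Haar wavelet ``entropy emission'' of a
Fortuin-Kasteleyn snapshot measures. For every $1<q\le4$, at and away from
criticality, we prove that it is comparable to the specific heat cut off at
the wavelet scale $s$. Its critical growth is $\ln s$, $s^{2/5+o(1)}$, and
$s^{1+o(1)}$ for $q=2,3,4$, which disproves Tomita's conjectured formula in
all three cases. The wavelet coefficients of one snapshot nevertheless
determine the central charge $c$ for every $1<q\le4$. For the Ising model we
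also give a combination of Haar coefficients that obeys the Calabrese-Cardy
law $(c/6)\ln\min(s,\xi)+O(1)$, with no fitted constant.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

One equilibrium configuration of a large critical system has structure on all
length scales, and it is natural to ask which universal numbers can be read
from it. The central charge $c$ is of special interest because it fixes the
entanglement entropy of the associated quantum chain. By the Calabrese-Cardy
formula~\cite{HLW,CC}, each end of an interval of length $s$ contributes
$(c/6)\ln\min(s,\xi)+O(1)$, where $\xi$ is the correlation length.

Matsueda approached this question through the singular values of a spin
snapshot~\cite{Matsueda}. Tomita~\cite{Tomita} replaced the spins by
Fortuin-Kasteleyn (FK) bonds and studied a normalized sum $\epsilon_m$ of
squared Haar coefficients at scale $s=2^m$, the entropy emission. From
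simulations of the critical $q$-state Potts model he conjectured
\begin{equation}\label{conj}
\epsilon_m=\epsilon_0\Bigl(1+\frac c6\,s^{D_{\rm EP}-1}\ln s\Bigr),
\end{equation}
where $D_{\rm EP}$ is the dimension of the external perimeter of a cluster.
He observed deviations at large $m$, attributed them to the coarse-graining
rule, and left the status of Eq.~\eqref{conj} open. Since then Duminil-Copin
and Manolescu have proved the scaling relations of the FK model~\cite{DM},
and its thermal exponent has been derived~\cite{LWZ,OpenAI,Pei,Chen}. These
results describe two-bond correlations and thermodynamic averages. They do
not directly give the size of a wavelet coefficient, in which correlations
enter with both signs, or the behavior of an individual snapshot.

Here we settle the conjecture and replace it by three theorems. Theorem~1
gives the order of $\epsilon_m$ at all scales, uniformly through the
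transition and for general wavelets. Theorem~2 shows that one snapshot of
side $L$ measures $\epsilon_m$ whenever $s/L$ is small, and gives an
estimator that converges to $c$. Theorem~3 exhibits a Haar statistic that
follows the Calabrese-Cardy formula in the Ising model.

Section~\ref{sec:model} defines the model and lists the results that we
quote. Section~\ref{sec:method} introduces the wavelet statistics. The
theorems are stated and proved in Sec.~\ref{sec:results}, and their scope is
discussed in Sec.~\ref{sec:discussion}. A free-fermion calculation is given
in the Appendix.

\section{\label{sec:model}Model}

The square-lattice Potts model
$\mathcal H=-\sum_{\langle ij\rangle}\delta_{\sigma_i,\sigma_j}$ is
represented by bond variables $\omega_e\in\{0,1\}$ with weight
\begin{equation}
q^{\#\text{clusters}}\prod_e p^{\omega_e}(1-p)^{1-\omega_e},
\qquad p=1-e^{-\beta}.
\end{equation}
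We allow real $q\in[1,4]$. The infinite-volume measure is then
unique~\cite{Grimmett,DST}, and $\langle\cdot\rangle$ denotes its
expectation. The density $\langle\omega_e\rangle$ is continuous in $p$ and
equals $1/2$ at the self-dual critical point $\pc=\sqrt q/(1+\sqrt q)$.
Increasing functions are positively correlated (the FKG inequality), also
after conditioning on the bonds outside a finite set. Their means increase
when the parameter of any bond is raised~\cite{Grimmett}. We write
\begin{equation}
\sqrt q=2\cos\gamma,\quad \kappa=\frac{4\pi}{\pi-\gamma},\quad
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},
\end{equation}
with $0\le\gamma\le\pi/3$. In this notation $D_{\rm EP}=1+2/\kappa$.

Throughout, $p$ lies in an arbitrary fixed compact subinterval of $(0,1)$.
Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ may depend on this interval
and on $q$, but not on $p$ or on any length.

Let $\Lambda_r=[-r,r]^2$. The mixing rate $\Delta(r)$ is the difference
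between the probabilities that a central bond is occupied under wired and
under free boundary conditions on $\Lambda_r$, at $\pc$. It is nonincreasing.
Define
\begin{equation}
\C(s)=1+\sum_{1\le r\le s}r\Delta(r)^2 ,
\end{equation}
so that $\C(2s)\lesssim\C(s)$ and $s^2\Delta(s)^2\lesssim\C(s)$. From now on
$\xi$ is the characteristic length of Ref.~\cite{DM}, which is comparable to
the correlation length and is infinite at $\pc$. For $1<q\le4$ we quote the
following. Items (i)--(iv) are from Ref.~\cite{DM}.

(i) For bonds at distance $r$, with $1\le r\le\xi$,
$\Cov(\omega_e,\omega_{e'})\asymp\Delta(r)^2$.

(ii) For $p\ne\pc$, one has $|p-\pc|\,\xi^2\Delta(\xi)\asymp1$ and
\begin{equation}
p(1-p)\frac{d\langle\omega_e\rangle}{dp}
=\sum_{e'}\Cov(\omega_e,\omega_{e'})\asymp\C(\xi).
\end{equation}
Thus $\C(s)$ is a specific heat cut off at length $s$.

(iii) For some $\delta>0$ and all $1\le r\le R$,
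\begin{equation}
(r/R)^{2-\delta}\lesssim\Delta(R)/\Delta(r)\lesssim(r/R)^{\delta}.
\end{equation}

(iv) If $2r\le R\le\xi$, and the events $A$ and $A'$ depend on bonds inside
$\Lambda_r$ and outside $\Lambda_R$, respectively, then
\begin{equation}
\left|\frac{P(A\cap A')}{P(A)P(A')}-1\right|
\lesssim\frac{\Delta(R)}{\Delta(r)} .
\end{equation}

(v) At $\pc$, under any boundary condition on $\Lambda_{2r}$, the probability
of an event in $\Lambda_r$ is at most a constant times its infinite-volume
probability~\cite{DST}.

(vi) $\Delta(r)=r^{-\iota+o(1)}$ with $\iota=3\kappa/8-1$. For $q=4$ this is
due to Chen \textit{et al.}~\cite{Chen}. For $1<q<4$ it is due to
Pei~\cite{Pei}, who builds on Liu, Wu, and Zhuang~\cite{LWZ} and on the
convergence of FK loops~\cite{OpenAI}.

Item (vi) rests on recent preprints. We use it only for Eq.~\eqref{laws} with
$q\neq2$, the consequences drawn from it, and Theorem~2(b).

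\section{\label{sec:method}Method}

Divide an image of side $L=2^n$ into blocks of side $s=2^m$, $m\ge1$. Let
$T_{00},T_{10},T_{01},T_{11}$ be the sums of the image over the four quarters
of a block. The Haar coefficients of the block are
\begin{align}
d^0&=s^{-2}(T_{00}+T_{10}+T_{01}+T_{11}),\nonumber\\
d^v&=s^{-2}(T_{00}+T_{10}-T_{01}-T_{11}),\nonumber\\
d^h&=s^{-2}(T_{00}-T_{10}+T_{01}-T_{11}),\nonumber\\
d^d&=s^{-2}(T_{00}-T_{10}-T_{01}+T_{11}).\label{haar}
\end{align}
An overline denotes the average over the blocks. A hat marks a quantity
computed from one snapshot, and the same symbol without the hat is its
infinite-volume mean.

The first image is $f(x)=\omega_{\{x,x+(1,0)\}}-\langle\omega_e\rangle$.
Centering affects only $d^0$. The entropy emission and the block variance are
\begin{align}
\hat\epsilon_m&=\tfrac43s^2\,\overline{(d^v)^2+(d^h)^2+(d^d)^2},\\
\hat V_m&=s^2\,\overline{(d^0)^2}.
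\end{align}
For $m=0$ we put $d^0=f$. Reference~\cite{Tomita} also averages over the two
bond directions, which changes none of our statements. Orthogonality of
Eq.~\eqref{haar} gives
\begin{equation}\label{parseval}
\hat\epsilon_m=\tfrac43(4\hat V_{m-1}-\hat V_m).
\end{equation}
Since $4^{-m}V_m\to0$, the block variance is an accumulated emission,
$V_m=\frac34\sum_{k>m}4^{m-k}\epsilon_k$. In terms of
$G(x)=\langle f(0)f(x)\rangle\ge0$,
\begin{equation}\label{fejer}
V_m=\sum_xP_s(x)G(x),\quad
P_s(x)=\prod_{i=1,2}\Bigl(1-\frac{|x_i|}s\Bigr)_+ .
\end{equation}
For example, at $q=1$ the bonds are independent, so $V_m=p(1-p)$ and
$\epsilon_m=4p(1-p)$ at every level.

The second image is the bond anisotropy
\begin{equation}
\tau(x)=\frac12\sum_{e\ni x}\pm\,\omega_e ,
\end{equation}
with $+$ for the two horizontal and $-$ for the two vertical bonds at $x$.
Its mean vanishes by symmetry. From its Haar coefficients we form the corner
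statistic
\begin{align}
\hat S_m&=\frac{\lambda^2s^4}{16}\,
\overline{(d^v)^2+(d^h)^2-(d^d)^2-(d^0)^2}\nonumber\\
&=-\frac{\lambda^2}2\,\overline{T_{00}T_{11}+T_{10}T_{01}},\label{corner}
\end{align}
where $\lambda=4\gamma\cot(\gamma/2)$, and $\lambda=8$ at $q=4$. Only pairs
of quarters that touch at a corner contribute.

The motivation for Eq.~\eqref{corner} is heuristic and is not used in the
proofs. The bond anisotropy is a lattice stress tensor~\cite{KC,KS}, and it
has been used to estimate $c$ numerically~\cite{BK,HD}. A critical bond whose
rhombus has angle $\vartheta$ satisfies~\cite{Baxter}
\begin{equation}
\frac{p}{1-p}=\sqrt q\,
\frac{\sin(\gamma-\gamma\vartheta/\pi)}{\sin(\gamma\vartheta/\pi)} .
\end{equation}
The logarithmic derivative of this ratio at $\vartheta=\pi/2$ is
$-\lambda/2\pi$. Hence $\lambda\tau$ is normalized like the generator of the
corner transfer matrix, that is, like the entanglement
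Hamiltonian~\cite{PKL}. In conformal field theory the variance of that
operator equals the entanglement entropy to leading order~\cite{dBJK}. The
use of opposite quadrants to isolate a corner term in a variance follows
Ref.~\cite{ESW}.

\section{\label{sec:results}Results}

\head{Theorem 1}
Let $1<q\le4$ and $\ell=\min(s,\xi)$. Then
\begin{equation}\label{main}
\epsilon_m\asymp V_m\asymp\C(\ell).
\end{equation}
More generally, the following hold for each fixed $A\ge1$, with constants
depending on $A$.

(a) Let $|w|\le A$ be a weight supported in a square of side $As$, with
$w\ge1/A$ on a lattice square of side at least $s/A$. Then
$\Var\sum_xw(x)f(x)\asymp s^2\C(\ell)$.

(b) Let $F$ be any function of the bonds in a square of side $As$ that
changes by at most $A/s^2$ when one bond is flipped. Then
$s^2\Var F\lesssim\C(\ell)$.

\head{Proof}
Let $X$ count the occupied bonds in a square of side $As$. Using (i) if
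$2As\le\xi$, and (ii) otherwise, we get $\Var X\lesssim s^2\C(\ell)$.
Following Newman~\cite{Newman}, observe that both functions $As^{-2}X\pm F$
are increasing. Their covariance, $A^2s^{-4}\Var X-\Var F$, is therefore
nonnegative. This proves (b) and the upper bound in (a).

For the lower bound we remove the sign changes of $w$ by conditioning. Let
$B$ be the square on which $w\ge1/A$. Let $\mathcal F$ denote the states of
all bonds whose left or lower end is outside $B$. For disjoint squares
$B_j\subset B$ put $X_j=\sum_{x\in B_j}f(x)$. Given $\mathcal F$, the terms
with $x\notin B$ are constant, and all remaining covariances are nonnegative.
The law of total variance gives
\begin{equation}\label{condvar}
\Var\sum_xw(x)f(x)\ge
A^{-2}\sum_j\bigl\langle\Var(X_j|\mathcal F)\bigr\rangle .
\end{equation}

Suppose that $\ell$ exceeds a large constant. Place in the interior of $B$ a
number of order $(s/\ell)^2$ of disjoint translates of $\Lambda_R$, where
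$R\asymp\ell$ and $R\le\xi$. Let $B_j$ be the concentric translates of
$\Lambda_r$. By (iii) and (iv), if $r/R$ is a sufficiently small constant,
the conditional law of $X_j$ is at least one half of its unconditional law.
Consequently
\begin{equation}
\Var(X_j|\mathcal F)=\min_t\langle(X_j-t)^2|\mathcal F\rangle
\ge\tfrac12\Var X_j .
\end{equation}
By (i), $\Var X_j\gtrsim r^2\C(r)\asymp\ell^2\C(\ell)$. Summing over $j$
proves the lower bound.

If $\ell$ is bounded, let the $B_j$ be the single sites of $B$. The
conditional occupation probability of a bond lies between $p/[p+q(1-p)]$ and
$p$. Hence Eq.~\eqref{condvar} is at least of order
$s^2\asymp s^2\C(\ell)$.

Finally, Eq.~\eqref{main} is (a) for the four weights in
Eq.~\eqref{haar}. \hfill$\square$

\medskip
Put $a=2-2\iota=4-3\kappa/4$. This is the ratio $\alpha/\nu$ familiar from
finite-size scaling of the specific heat. At $\pc$, Theorem~1 and (vi),
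together with Theorem~3 below for $q=2$, give
\begin{equation}\label{laws}
\epsilon_m\;
\begin{cases}
\asymp1&(1<q<2),\\
=\dfrac{12-8\sqrt2}{\pi}\ln s+O(1)&(q=2),\\
=s^{a+o(1)}&(2<q\le4).
\end{cases}
\end{equation}
Table~\ref{tab} compares these laws with Eq.~\eqref{conj}. The ratio of the
true emission to the conjectured one tends to zero for $q=2,3$ and to
infinity for $q=4$, whatever positive prefactors are chosen. The two growth
exponents agree only at $\kappa=(8+2\sqrt{10})/3$, that is, at
$q\approx3.05$. The conjecture thus fails at every other $q\in(1,4]$.

\begin{table}[h]
\caption{\label{tab}Conjectured and actual growth of the critical entropy
emission.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q$&2&3&4\\ \hline
$c$&$1/2$&$4/5$&$1$\\
Eq.~\eqref{conj}&$s^{3/8}\ln s$&$s^{5/12}\ln s$&$s^{1/2}\ln s$\\
Eq.~\eqref{laws}&$\ln s$&$s^{2/5+o(1)}$&$s^{1+o(1)}$
\end{tabular}
\end{ruledtabular}
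\end{table}

Part (a) gives the same growth for every continuous, compactly supported
wavelet. Part (b) covers nonlinear rules, including the wavelet transform of
any fixed local function of the bonds. No such rule can produce the
conjectured growth for $q=2$ or $3$.

We turn to individual snapshots.

\head{Theorem 2}
Let $1<q\le4$ and $p=\pc$. Take one snapshot of side $L=2^n$, either on a
torus or in a window of the infinite lattice. Let $\mathbb E$ denote its
expectation.

(a) For every $s\le L/8$,
\begin{equation}\label{selfav}
\mathbb E\Bigl(\frac{\hat\epsilon_m}{\epsilon_m}-1\Bigr)^2
\lesssim\frac{\Delta(L)}{\Delta(s)}
\lesssim\Bigl(\frac sL\Bigr)^{\delta},
\end{equation}
and the same bound holds for $\hat V_m/V_m$.

(b) Put $m=\lfloor n/2\rfloor$ and
$\hat a=m^{-1}\log_2|\hat V_m-\hat V_{m-1}|$. As $n\to\infty$,
\begin{equation}\label{chat}
\hat c=\frac{(2-\hat a)(1+2\hat a)}{4-\hat a}\longrightarrow c
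\quad\text{in probability.}
\end{equation}
The definition of $\hat c$ does not involve $q$.

\head{Proof}
We first need a fourth moment. For a set $E$ of $O(s^2)$ bonds let
$X_E=\sum_{e\in E}(\omega_e-\frac12)$. We claim that
\begin{equation}\label{fourth}
\langle X_E^4\rangle\lesssim[s^2\C(s)]^2 .
\end{equation}
For $0\le t\le1$ define $p_t$ by $p_t/(1-p_t)=\sqrt q\,e^t$. Let $\xi_t$ be
the corresponding length and $\frac12+u(t)$ the bond density. By (ii) and
(iii), $\xi_t\ge r$ implies $t\lesssim1/[r^2\Delta(r)]$. Integrating
$u'(t)\lesssim\C(\xi_t)$ term by term, and using (iii) again, gives
\begin{equation}
u(t)\lesssim t\,\C(s)+\sum_{r>s}\frac{\Delta(r)}r
\lesssim t\,\C(s)+\Delta(s).
\end{equation}
Weighting the critical measure by $e^{tX_E}$ raises the parameter to $p_t$ on
$E$ only. Raising it everywhere can only increase the mean of $X_E$.
Therefore $\frac d{dt}\ln\langle e^{tX_E}\rangle\le|E|u(t)$, and
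\begin{equation}
\ln\langle e^{tX_E}\rangle\lesssim s^2t^2\C(s)+s^2t\Delta(s).
\end{equation}
The right side is bounded at $t=[s^2\C(s)]^{-1/2}$. Self-duality gives the
same bound for $-X_E$. Thus $\langle\cosh tX_E\rangle\lesssim1$, which
implies Eq.~\eqref{fourth}.

Let $Y=(s^2d)^2$, where $d$ is any of the four Haar coefficients of $f$ or of
$\tau$. The variable $s^2d$ is a sum of at most four terms $\pm X_E$ or
$\pm X_E/2$. Hence $\langle Y^2\rangle\lesssim[s^2\C(s)]^2$. For two blocks
at distance $js$, $j\ge1$, we then have
\begin{equation}
|\Cov(Y,Y')|\lesssim[s^2\C(s)]^2\,\Delta(js)/\Delta(s).
\end{equation}
For bounded $j$ this is the Cauchy-Schwarz inequality. For larger $j$ it
follows from (iv), which extends to nonnegative functions by linearity. By
(iii), $\Delta(js)\lesssim\Delta(L)(L/js)^{2-\delta}$ for $js\le L$. Summing
over pairs of blocks yields
\begin{equation}\label{varY}
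\frac{\mathbb E(\overline Y-\langle Y\rangle)^2}{[s^2\C(s)]^2}
\lesssim\frac{s^2}{L^2}\sum_{j=1}^{L/s}\frac{j\Delta(js)}{\Delta(s)}
\lesssim\frac{\Delta(L)}{\Delta(s)}
\end{equation}
for a window. A torus splits into 64 windows of side $L/8$. By (v), the law
in each is bounded by a constant times the infinite-volume law, so
Eq.~\eqref{varY} holds there too. Dividing by the lower bound in
Eq.~\eqref{main} proves (a).

For (b), Eq.~\eqref{fejer} gives $V_m-V_{m-1}=\sum_x(P_s-P_{s/2})G$. The
kernel is nonnegative, is $O(|x|/s)$, and vanishes outside $\Lambda_s$. It is
at least $1/8$ when $s/2\le x_1\le3s/4$ and $|x_2|\le s/2$. By (i),
\begin{equation}
s^2\Delta(s)^2\lesssim V_m-V_{m-1}
\lesssim\frac1s\sum_{r\le s}r^2\Delta(r)^2 .
\end{equation}
Since $\iota<3/2$, both bounds equal $s^{a+o(1)}$.

For $L\asymp s^2$, part (a) bounds the root-mean-square error of
$\hat V_m-\hat V_{m-1}$ by $s^{\max(a,0)-\iota/2+o(1)}$. This is smaller than
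$s^a$ by a power of $s$. Indeed, this is clear if $a\ge0$, while $a<0$
implies $|a|<1/2<\iota/2$. Hence $\hat a\to a$ in probability. Substituting
$\kappa=4(4-a)/3$ in the formula for $c$ gives
Eq.~\eqref{chat}. \hfill$\square$

\medskip
The last theorem concerns the corner statistic. For $q=1$, opposite quarters
share no bond, so $S_m=0$ exactly, in agreement with $c=0$.

\head{Theorem 3}
Let $q=2$, so that $c=1/2$. Uniformly in $m$ and $p$,
\begin{align}
S_m&=\frac c6\ln\min(s,\xi)+O(1),\label{CC}\\
\epsilon_m&=\frac{12-8\sqrt2}{\pi}\ln\min(s,\xi)+O(1).\label{ising}
\end{align}
At $\pc$, one snapshot of side $L\ge s^6$ satisfies
$\mathbb E(\hat S_m-S_m)^2\to0$ as $m\to\infty$.

\head{Proof}
Write $x=r(\cos\varphi,\sin\varphi)$ and
$G_\tau(x)=\langle\tau(0)\tau(x)\rangle$. In the Appendix we show that, with
a mass $\mu\asymp|p-\pc|$,
\begin{align}
G(x)&=\frac{\pc^2}{4\pi^2r^2}
\bigl[1+O(r^{-1}+\sqrt{\mu r})\bigr],\label{G}\\
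G_\tau(x)&=\frac{\pc^2}{4\pi^2r^4}
\bigl[\cos4\varphi+O(r^{-1}+\sqrt{\mu r})\bigr]\label{Gt}
\end{align}
for $1\le r\le1/\mu$. We also show that, for some $b>0$ and all $r\ge1$,
\begin{equation}\label{tail}
r^2|G(x)|+r^4|G_\tau(x)|\lesssim e^{-b\mu r}.
\end{equation}
Equation~\eqref{G} at $\pc$ and (i) give $\Delta(r)\asymp1/r$. Then (ii)
gives $\xi\asymp1/\mu$.

By reflection symmetry the two products in Eq.~\eqref{corner} have equal
means. Counting pairs of sites,
\begin{equation}
S_m=-\lambda^2\sum_{x_1,x_2=1}^{s-1}g(x_1)g(x_2)\,G_\tau(x),
\end{equation}
where $g(j)=\min(j,s-j)$. Let $\rho=\min(s/2,1/\mu)$. By Eq.~\eqref{tail},
the terms with $r>\rho$ contribute $O(1)$. For $r\le\rho$ the weight is
$x_1x_2$, and the errors in Eq.~\eqref{Gt} sum to $O(1)$. The leading summand
has gradient $O(r^{-3})$, so it may be replaced by its integral at the same
cost. Since
\begin{equation}
\int_0^{\pi/2}\cos\varphi\,\sin\varphi\,\cos4\varphi\,d\varphi=-\frac16,
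\end{equation}
we obtain $S_m=\frac{\lambda^2\pc^2}{24\pi^2}\ln\rho+O(1)$. Here
$\lambda=\pi(1+\sqrt2)$ and $\pc=2-\sqrt2$, so $\lambda^2\pc^2=2\pi^2$. This
proves Eq.~\eqref{CC}.

In the same way, Eqs.~\eqref{fejer}, \eqref{G}, and \eqref{tail} give
$V_m=\frac{\pc^2}{2\pi}\ln\rho+O(1)$. Equation~\eqref{parseval} then gives
Eq.~\eqref{ising}. Finally, Eq.~\eqref{varY} bounds
$\mathbb E(\hat S_m-S_m)^2$ by $O(s^5\ln^2s/L)$. \hfill$\square$

\section{\label{sec:discussion}Summary and Discussion}

The entropy emission measures a scale-dependent specific heat. Its growth is
set by the thermal exponent, and for $q=3,4$ it is a power of $s$, unlike the
Calabrese-Cardy logarithm. It is logarithmic for $q=2$ because the Ising
specific heat is. For percolation it is flat because the bonds are
independent, at any $p$. For $q=3$ the exponents $2/5$ and $5/12$ differ by
only $1/60$, which would be hard to resolve numerically.

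Reference~\cite{Tomita} also suggests opposite trends in $m$ at high and low
temperatures. Duality replaces $\omega_e$ by $1-\omega_e$ and exchanges the
bond directions. In infinite volume, $\epsilon_m$ is therefore exactly the
same at a temperature and at its dual.

The underlying proposal of that work, that the wavelet coefficients of one FK
snapshot reveal the universality class, is correct. Theorem~2 proves it for
all $1<q\le4$, including $q<2$, where the emission itself stays bounded.
Theorem~3 shows that a different combination of Haar coefficients reproduces
the Ising entanglement entropy up to a bounded term, including its saturation
at the correlation length.

Several questions remain. We expect Eq.~\eqref{CC} to hold at $\pc$ to
leading order for all $q\in[1,4]$, with the stated $\lambda$, but we have
proved it only for $q=1$ and $2$. We have no rate of convergence for $\hat c$,
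and the condition $L\ge s^6$ has not been optimized. Theorem~1(b) does not
cover rules that use cluster labels, since one bond can change many labels.

\appendix*
\section{Bond correlations of the Ising model}

We prove Eqs.~\eqref{G}--\eqref{tail} by the method of Schultz, Mattis, and
Lieb~\cite{SML}. The leading critical terms are classical~\cite{Hecht,KC}. We
derive them again because we need their amplitudes together with errors that
are uniform in temperature.

Let $K=\beta/2$, $\sinh2K\sinh2K^*=1$, and $\mu=2|K-K^*|$. Let $\sigma_e$ be
the product of the two Ising spins of a bond. Given the spins, the FK bonds
are independent with means $p(1+\sigma_e)/2$. Hence, for $e\ne e'$,
\begin{equation}\label{ES}
\Cov(\omega_e,\omega_{e'})=\tfrac14p^2\Cov(\sigma_e,\sigma_{e'}).
\end{equation}

Consider an infinite cylinder of even circumference $N$. The Jordan-Wigner
transformation gives Majorana operators $\psi_{j\pm1/4}$, antiperiodic in the
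even sector. The bilinears $Q_j=i\psi_{j-1/4}\psi_{j+1/4}$ equal $\sigma^x_j$
for integer $j$, and $\sigma^z_{j-1/2}\sigma^z_{j+1/2}$ for half-integer $j$.
The transfer matrix alternates the factors
\begin{equation}
U_h=e^{K\sum_{j\in\mathbb Z+1/2}Q_j},\qquad
U_v=e^{K^*\sum_{j\in\mathbb Z}Q_j},
\end{equation}
where sums run over one period. A horizontal $\sigma_e$ inserts $Q_j$ next to
$U_h$. A vertical one inserts $\coth2K-Q_j/\sinh2K$ next to $U_v$.

For antiperiodic momenta $k\in(-\pi,\pi)$, set
\begin{equation}
\eta^h_k=\frac1{2\sqrt N}\sum_{j\in\mathbb Z+1/2}e^{-ikj}
\bigl(z_h\psi_{j-1/4}+\bar z_h\psi_{j+1/4}\bigr).
\end{equation}
Define $\eta^v_k$ likewise, with integer $j$ and a coefficient $z_v$.
Conjugation by $e^{KQ_j/2}$ acts on the coefficient $z$ by the symmetric
real-linear map $\Gamma_Kz=z\cosh K+i\bar z\sinh K$. Put
$W=U_v^{1/2}U_h^{1/2}$. Comparing coefficients, the relations
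\begin{equation}\label{modes}
W\eta_k^hW^{-1}=e^{E/2}\eta_k^v,\quad
W^\dagger\eta_k^v(W^\dagger)^{-1}=e^{E/2}\eta_k^h
\end{equation}
become $Mz_h=e^{E/2}\bar z_v$ and $M^T\bar z_v=e^{E/2}z_h$, where
\begin{equation}
M=\Gamma_{-K^*}\,e^{-ik/2}\,\Gamma_K
\end{equation}
is a real $2\times2$ matrix of determinant one. We take $e^{E/2}$ to be its
larger singular value, with unit singular vectors $z_h=e^{i\theta}$ and
$\bar z_v=e^{i\tilde\theta}$. From $2\cosh E=\operatorname{tr}M^TM$,
\begin{equation}
\sinh^2\frac E2=\sinh^2\frac\mu2+\sin^2\frac k2 ,
\end{equation}
so $E\asymp|k|+\mu$. Below, primes refer to a second momentum $k'$, and
$\Sigma=E+E'$.

Each family $\eta_k$ consists of canonical fermions. The relation
$\{\eta_k,\eta_{k'}^\dagger\}=\delta_{kk'}$ is immediate. The scalar
$\{\eta_k,\eta_{k'}\}$ vanishes, because Eq.~\eqref{modes} shows that it
equals $e^{\Sigma}$ times itself. The vacua of the two families are the
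leading eigenvectors of $W^\dagger W$ and $WW^\dagger$~\cite{SML}. Inverting
the definition of $\eta_k$ gives
\begin{equation}
(Q_j-\langle Q_j\rangle)|0\rangle=-\frac2N\sum_{k<k'}
e^{-i(k+k')j}\,\mathrm{Im}(z\bar z')\,
\eta_k^\dagger\eta_{k'}^\dagger|0\rangle .
\end{equation}
By Eq.~\eqref{modes}, each half step $W$ or $W^\dagger$ multiplies a
two-particle state by $e^{-\Sigma/2}$ relative to the vacuum. Let
$N\to\infty$. For bonds whose midpoints differ by $x$, with $x_2>0$, we
obtain
\begin{equation}\label{spec}
\Cov(\sigma_e,\sigma_{e'})=\iint_{[-\pi,\pi]^2}\!\frac{dk\,dk'}{2\pi^2}\,
F_eF_{e'}\,e^{i(k+k')x_1-\Sigma x_2}.
\end{equation}
According to the direction of the bond, $F_e$ is
\begin{equation}
F_h=\sin(\theta-\theta')\quad\text{or}\quad
F_v=\frac{\sin(\tilde\theta-\tilde\theta')}{\sinh2K}.
\end{equation}
Summing over the four bonds at a site, for $x_2\ge2$ the function
$4G_\tau/p^2$ is given by Eq.~\eqref{spec} with $F_eF_{e'}$ replaced by
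$F_\tau^2$, where
\begin{equation}
F_\tau=F_h\cos\frac{k+k'}2-F_v\cosh\frac\Sigma2 .
\end{equation}

We now expand. We have $\Gamma_{-K}\,i=i\,\Gamma_K$, and at the critical
point $\sinh2K=1$ and $\cosh2K=\sqrt2$. Hence
\begin{equation}
Mz=z+\frac k2\bigl(\bar z-i\sqrt2\,z\bigr)+O(\mu+k^2).
\end{equation}
In the polar decomposition of $M$, the rotation angle is therefore
\begin{equation}
\tilde\theta-\theta=-k/\sqrt2+O(\mu+k^2),
\end{equation}
and the positive factor is $z\mapsto z+k\bar z/2+O(\mu+k^2)$. Its eigenvalues
give $E=|k|+O(\mu+k^2)$. The map $z\mapsto k\bar z/2$ has eigenvalue gap
$|k|$. Thus, modulo $\pi$, the angle $\theta$ is within $O(\zeta)$ of $0$ for
$k>0$ and of $\pi/2$ for $k<0$, where
\begin{equation}
\zeta=\min(1,|k|+\mu/|k|)\le|k|+\sqrt{\mu/|k|}.
\end{equation}
It follows that
\begin{equation}
F_\tau=\frac{k-k'}{\sqrt2}\cos(\theta-\theta')+O(\mu+\Sigma^2).
\end{equation}
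Both $\Sigma$ and $\mu/\Sigma$ are $O(\zeta+\zeta')$, so
\begin{align}
F_h^2,\ F_v^2&=\mathbf 1_{kk'<0}+O(\zeta+\zeta'),\label{F1}\\
F_\tau^2&=\tfrac12(k-k')^2\,\mathbf 1_{kk'>0}
+O\bigl(\Sigma^2(\zeta+\zeta')\bigr).\label{F2}
\end{align}

By lattice symmetry it suffices to treat $x_2\ge\max(2,|x_1|)$, since we have
both $F_h$ and $F_v$ and bounded $r$ is trivial. The bounds
$|F_h|,|F_v|\lesssim1$, $|F_\tau|\lesssim\Sigma$, and $E\asymp|k|+\mu$ give
Eq.~\eqref{tail}.

For $r\le1/\mu$, insert Eqs.~\eqref{F1} and \eqref{F2} in Eq.~\eqref{spec}.
Replace $e^{-Ex_2}$ by $e^{-|k|x_2}$, which costs
$O[r(\mu+k^2)e^{-b|k|r}]$, and do the same for $k'$. Extend the integrals to
$\mathbb R^2$, which costs an exponentially small amount. After the rescaling
$k\to k/r$, $k'\to k'/r$, the errors are $O(r^{-1}+\sqrt{\mu r})$ times
$r^{-2}$ for $G$, and times $r^{-4}$ for $G_\tau$. The main terms are
\begin{equation}
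\frac1{\pi^2|x_2-ix_1|^2}\qquad\text{and}\qquad
\frac1{\pi^2}\,\mathrm{Re}\frac1{(x_2-ix_1)^4},
\end{equation}
where we used
$\int_0^\infty\!\int_0^\infty(k-k')^2e^{-(k+k')y}\,dk\,dk'=2/y^4$.
Multiplication by $p^2/4=\pc^2/4+O(\mu)$, as required by Eq.~\eqref{ES},
gives Eqs.~\eqref{G} and \eqref{Gt}.

\end{document}
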